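\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{\large Complete spaces for massive relativistic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rescaling of a scalar field can absorb its mass term into the geometry of
space-time. We find when this can be done without singularities. On a globally
hyperbolic space-time of dimension $d\geq3$, every smooth mass term can be
exchanged for a smooth, geodesically complete metric if and only if the compact
subsets of a Cauchy surface have compact domains of dependence. In particular,
each such space-time is conformal to a geodesically complete one of zero scalar
curvature.
\end{abstract}

\vspace{0.5cm}

\textbf{1. Introduction.}

\vspace{0.5cm}

Whether a field is massive depends on the variables in which its action is
written. Belokurov and Shavgulidze \cite{BSh} used a solution $\varphi$ of the
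Klein--Gordon (KG) equation to rewrite the massive $u^4$ model in Minkowski space
as a massless model in a curved space with $\det G_{\mu\nu}=-1$. The spaces they
obtained collapse at the zeros of $\varphi$, so the change of variables is not
globally invertible. The meaning of these singularities was left open.

Here we treat an arbitrary globally hyperbolic space-time of dimension $d\geq3$,
and replace $m^2$ by an arbitrary smooth function $V$. No symmetry, sign or growth
condition is imposed. We prove that one condition on the light cones is necessary
and sufficient for all such mass terms to be removable without singularities.
Under this condition the new space is smooth and globally hyperbolic, and all its
geodesics are complete. Minkowski space satisfies the condition, and the
normalization $\det G_{\mu\nu}=-1$ can be kept there in one global chart.

The theorem is stated in Section 2. Sufficiency is proved in Sections 3 and 4,
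and necessity in Section 5.

\vspace{0.5cm}

\textbf{2. Elimination of the mass term and the origin of the singularities.}

\vspace{0.5cm}

Let $(M,g)$ be a connected, smooth, globally hyperbolic space-time of dimension
$d\geq3$. By \cite{BeSa} we may write
$$
M=\mathbf{R}\times\Sigma\,,\qquad g=\beta\,dt^2-\sigma_t\,,
$$
where $\beta>0$, the metrics $\sigma_t$ are Riemannian, and each slice
$t=\mathrm{const}$ is a Cauchy surface. We identify $\Sigma$ with the slice $t=0$.
All functions are real. Put
$$
\alpha=\frac{2}{d-2}\,,\qquad \Box=\nabla^\mu\nabla_\mu\,,\qquad P=\Box+V\,,
\qquad V\in C^\infty(M)\,,
$$
and consider the action
\begin{equation}\label{2.1}
2\mathcal{A}=\int\left[g^{\mu\nu}\partial_\mu u\,\partial_\nu u-Vu^2
+\lambda|u|^{\alpha d}\right]\sqrt{|g|}\,d^dx\,.
\end{equation}
For $d=4$ the interaction is $\lambda u^4$. By a \emph{solution} we mean a smooth
function on all of $M$ annihilated by $P$.

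For a smooth $\varphi>0$, set
\begin{equation}\label{2.2}
u=\varphi\,w\,,\qquad G=\varphi^{2\alpha}g\,.
\end{equation}
Then $\sqrt{|G|}=\varphi^{\alpha d}\sqrt{|g|}$ and
$\sqrt{|G|}\,G^{\mu\nu}=\varphi^2\sqrt{|g|}\,g^{\mu\nu}$, so that
\begin{equation}\label{2.3}
P(\varphi w)=\varphi^{2\alpha+1}\,\Box_Gw+w\,P\varphi\,.
\end{equation}
If $\varphi$ is a solution, integration by parts gives, for compactly supported
fields,
\begin{equation}\label{2.4}
2\mathcal{A}=\int\left[G^{\mu\nu}\partial_\mu w\,\partial_\nu w
+\lambda|w|^{\alpha d}\right]\sqrt{|G|}\,d^dx\,.
\end{equation}
Conversely, suppose that $u=\varphi w$ turns (\ref{2.1}) into (\ref{2.4}) for some
metric $G$. The derivative terms force $G=\varphi^{2\alpha}g$, and then (\ref{2.3})
forces $P\varphi=0$. Up to a change of coordinates and a sign, the smooth
invertible rescalings that remove the mass are therefore exactly those given by
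positive solutions.

For the Minkowski metric and $V=m^2$, this is the transformation of \cite{BSh}.
Its versions for Friedmann universes, other dimensions and nonminimal couplings
were studied in \cite{LRVP,MMS}. The question for us is the global existence of a
suitable $\varphi$.

In \cite{BSh} the function $\varphi$ depends on the time or on the Lorentz
interval, and it oscillates. The cost of avoiding zeros is easy to see in this
four-dimensional model. If $\bar\varphi(t,r)$ is the mean of a solution over the
sphere $|\vec x|=r$, then $(\partial_r^2-\partial_t^2-m^2)(r\bar\varphi)=0$.
Riemann's formula, with $r$ as the evolution variable, gives
\begin{equation}\label{2.5}
\bar\varphi(t,r)=\frac{1}{2r}\int\limits_{-r}^{r}
I_0\left(m\sqrt{r^2-s^2}\right)\varphi(t+s,\vec0)\,ds\,,
\end{equation}
where $I_0$ is the modified Bessel function. So the means of a positive solution
grow at least as fast as $r^{-3/2}e^{mr}$.

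Once such growth is allowed, a constant mass in flat space is elementary. The
static solution $\varphi=\sinh(mr)/(mr)\geq1$ gives a complete metric. Indeed,
$\varphi^2\dot t$ and $\varphi^2(\dot t^2-|\dot{\vec x}|^2)$ are conserved along a
geodesic, so its velocity is bounded.

For general $g$ and $V$ there are two obstacles. The wave equation has no maximum
principle, and positive initial data do not stay positive. Also, without conserved
quantities, a lower bound on $\varphi$ does not control the acceleration of
geodesics.

Both issues have been studied separately. Positive solutions of the conformal
wave equation occur in the Lorentzian Yamabe problem, for which Ginoux \cite{Gi}
obtained global solutions on standard static space-times. Clarke \cite{Cl} and
Seifert \cite{Se} constructed conformal factors that make null and, respectively,
causal geodesics complete. Their factors are not required to satisfy a field
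equation.

As usual, $J^\pm$ and $I^\pm$ denote the causal and chronological future and past.
Write $J=J^+\cup J^-$. The domain of dependence of $C\subset\Sigma$ is
$$
D(C)=\{z\in M:\ J(z)\cap\Sigma\subset C\}\,.
$$

\textbf{Theorem.} \emph{The following statements are equivalent.}
\begin{itemize}
\item[(a)] \emph{$D(C)$ is compact for every compact $C\subset\Sigma$.}
\item[(b)] \emph{For every smooth $V$ and every continuous $h>0$ on $M$ there is a
solution $\varphi>h$ such that all timelike, null and spacelike geodesics of
$G=\varphi^{2\alpha}g$ are complete.}
\item[(c)] \emph{For every smooth $V$ there is a solution $\varphi>0$ such that all
null geodesics of $G=\varphi^{2\alpha}g$ are complete.}
\end{itemize}

The metric $G$ has the same light cones as $g$, so it is globally hyperbolic.

Condition (a) is conformally invariant and is often easy to check. For the metric
$dt^2-\sigma$ with $\sigma$ complete, a point $(t,x)$ belongs to $D(C)$ exactly
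when the closed ball of radius $|t|$ about $x$ lies in $C$. Hence (a) holds if
$\Sigma$ is noncompact and $t$ runs over $\mathbf{R}$. This covers Minkowski
space, the Rindler wedge and the Schwarzschild exterior. Condition (a) fails if
$\Sigma$ is compact, since $D(\Sigma)=M$. It also fails for a Friedmann universe
whose conformal time has a finite endpoint.

We use the following standard facts \cite{ON,BGP}.
\begin{itemize}
\item[(F1)] For compact $A,B$, the sets $J^\pm(A)$ are closed, and
$J^+(A)\cap J^-(B)$ and $J(A)\cap\{|t|\leq t_0\}$ are compact. The set $D(C)$ is
closed if $C$ is closed in $\Sigma$, and open if $C$ is open in $\Sigma$.
\item[(F2)] A future causal curve from $z$ to a point $q\notin I^+(z)$ is, up to
parametrization, an unbroken null geodesic. It has no point conjugate to $z$
before $q$.
\item[(F3)] The Cauchy problem for $P$ is well posed. A smooth function that
satisfies the equation on $D(C)$ is determined there by its Cauchy data on $C$.
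The Green operators $E^\pm:C_0^\infty\to C^\infty$ are continuous and transposed to
each other. They extend to compactly supported distributions, with $PE^\pm f=f$
and $\mathrm{supp}\,E^\pm f\subset J^\pm(\mathrm{supp}\,f)$.
\end{itemize}

Lengths and norms $|\cdot|$ refer to a fixed auxiliary Riemannian metric on $M$.
We denote the $C^k$ norm on a compact set $K$ by $\|\cdot\|_{k,K}$. The sign
$\lesssim$ means an inequality up to a constant factor.

\vspace{0.5cm}

\textbf{3. Waves along a light ray and positive solutions of the KG equation.}

\vspace{0.5cm}

A progressing wave has a definite sign just behind its front, whatever the mass
term. We use this when the front barely enters a given compact set. The expansion
below is classical \cite{Fr}. Its phase is the earliest observation time, which is
used, for example, in \cite{KLU}.

\medskip

\textbf{Lemma 1.} \emph{Let $L,F\subset M$ be compact, $x\in L$, and let $N\geq3$
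be an integer. Suppose that}
$$
q\in J^+(x)\,,\qquad q\notin L\cup I^+(L)\,,\qquad J^-(q)\cap F=\emptyset\,.
$$
\emph{Then there is $v\in C^\infty(M)$ such that $Pv=0$ near $L$, $v=0$ near $F$,
$v(x)>0$, and}
\begin{equation}\label{3.1}
v\geq0\,,\qquad |dv|\lesssim v^{1-1/N}\qquad\mbox{on }L\,.
\end{equation}
\emph{The same holds with future and past exchanged.}

\medskip

\emph{Proof. The ray.} By (F2), $x$ and $q$ lie on a null geodesic $\gamma$, which
we extend maximally. Choose $q_0\notin L$ on $\gamma$, strictly between $x$ and
$q$. The compact set $Z=L\cap J^-(q_0)$ contains $x$.

Take a causal curve from $z\in Z$ to $q_0$ and continue it along $\gamma$ to $q$.
Since $q\notin I^+(z)$, the result is an unbroken null geodesic. Thus
$Z\subset\gamma$. Let $\Gamma$ be the smallest segment of $\gamma$ containing $Z$.
It lies strictly before $q_0$. Every $z\in\Gamma$ belongs to $J^+(L)$, so again
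$q\notin I^+(z)$. By (F2), $\gamma$ is the only causal curve from $z$ to $q_0$, and
these two points are not conjugate.

\emph{The phase.} Let $q_s$ be the point $q_0$ shifted by $s$ in the coordinate
$t$. Define
$$
S(z)=\inf\{s:\ z\in J^-(q_s)\}\in(-\infty,+\infty]\,.
$$
Then $\{S\leq s\}=J^-(q_s)$ and $\{S<s\}=I^-(q_s)$. Hence $S$ is continuous, $S=0$
on $\Gamma$, and $S\geq0$ on $L$. We claim that near $\Gamma$ the function $S$ is
smooth and has a nonzero null gradient, which is tangent to $\gamma$ on $\Gamma$.

Consider $\Phi(s,\nu)=\exp_{q_s}\nu$ on the $d$-dimensional manifold of past null
vectors $\nu$ at the points $q_s$. Write a given $z\in\Gamma$ as $\Phi(0,\nu_z)$.
By the absence of conjugacy and the Gauss lemma, $d\Phi$ maps the tangent space of
the cone $s=0$ isomorphically onto $\dot\gamma^\perp$. Varying $s$ gives a Jacobi
field of a family of null geodesics. Its scalar product with $\dot\gamma$ is
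therefore constant, and at $q_0$ it equals $g(\partial_t,\dot\gamma)\neq0$. So
$\Phi$ is a local diffeomorphism at $(0,\nu_z)$.

A point $z'$ near $z$ is joined to $q_{S(z')}$ by a null geodesic. As $z'\to z$,
these geodesics converge to $\gamma$: the set of null directions is compact, and
any limit joins $z$ to $q_0$. Consequently, $S$ coincides near $z$ with the
$s$-component of $\Phi^{-1}$. It is smooth, $dS\neq0$, and its level sets are
smooth pieces of light cones. The claim follows.

\emph{The wave.} Choose a flow-box neighbourhood $U$ of $\Gamma$ for the field
$\nabla S$, and put $\mathcal{T}=2\nabla^\mu S\,\partial_\mu+\Box S$. Integrating
along the flow, solve in $U$ the transport equations
$$
\mathcal{T}a_N=0\,,\quad a_N>0\,,\qquad
\mathcal{T}a_{j+1}=Pa_j\quad(N\leq j<n)\,,
$$
where $n$ will be large. For $f_j(s)=\max(s,0)^j/j!$ we have
$$
P\left(a\,f_j(\varepsilon-S)\right)
=f_j(\varepsilon-S)\,Pa-f_{j-1}(\varepsilon-S)\,\mathcal{T}a\,.
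$$
Take $\chi\in C_0^\infty(U)$ equal to $1$ on an open set $U'\supset\Gamma$. For
$0<\varepsilon<1$ define
\begin{equation}\label{3.2}
v_\varepsilon=\chi\sum_{j=N}^{n}a_jf_j(\varepsilon-S)-r_\varepsilon\,,\qquad
r_\varepsilon=E^-\left(\chi\,f_n(\varepsilon-S)\,Pa_n\right).
\end{equation}
Then $Pv_\varepsilon=0$ in $U'$. Both $v_\varepsilon$ and $r_\varepsilon$ are
supported in $J^-(q_\varepsilon)$.

The sources in (\ref{3.2}) are bounded in $C^{n-1}$ and are supported in a fixed
compact set. By the continuity of $E^-$, for large $n$ the functions
$r_\varepsilon$ are bounded in $C^{N+1}$ near $\Gamma$. They vanish where
$S>\varepsilon$. Cover $\Gamma$ by finitely many coordinate boxes in $U'$, with $S$
as one of the coordinates. In these boxes Taylor's formula gives, uniformly for
small $\varepsilon$,
$$
|r_\varepsilon|\lesssim f_{N+1}(\varepsilon-S)\,,\qquad
|dr_\varepsilon|\lesssim f_N(\varepsilon-S)\,.
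$$

As $\varepsilon\downarrow0$, the compact sets $L\cap J^-(q_\varepsilon)$ decrease
to $Z$, and the sets $F\cap J^-(q_\varepsilon)$ decrease to $\emptyset$. Choose
$\varepsilon_0$ so small that the first set lies in the boxes and the second is
empty. For $\varepsilon\leq\varepsilon_0$, we then have $Pv_\varepsilon=0$ in a
fixed neighbourhood of $L$, and $v_\varepsilon=0$ in a fixed neighbourhood of $F$.
On $L$ we have $\varepsilon-S\leq\varepsilon_0$. After decreasing $\varepsilon_0$,
the term $j=N$ dominates there:
\begin{equation}\label{3.3}
v_\varepsilon\gtrsim f_N(\varepsilon-S)\,,\qquad
|dv_\varepsilon|\lesssim f_{N-1}(\varepsilon-S)
\lesssim v_\varepsilon^{1-1/N}\qquad\mbox{on }L\,.
\end{equation}

Finally, let $v=\int v_\varepsilon\,\mu(\varepsilon)\,d\varepsilon$, where $\mu$ is
a smooth probability density supported in $(0,\varepsilon_0)$. The averaging
replaces each $f_j$ in (\ref{3.2}) by a smooth function, so $v$ is smooth. Jensen's
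inequality turns (\ref{3.3}) into (\ref{3.1}). Since $S(x)=0$, we also have
$v(x)>0$. $\blacksquare$

\medskip

Assume (a) until the end of Section 4. Then $\Sigma$ is noncompact. Call the
compact set $K=D(C)$ \emph{admissible} if $C$ is a compact region with smooth
boundary, possibly empty, and no component of $\Sigma\setminus C$ is relatively
compact.

Every compact $F\subset M$ lies in the interior of an admissible set. To see this,
take a regular sublevel set of a smooth exhaustion function on $\Sigma$ whose
interior contains $J(F)\cap\Sigma$. Then add to it the finitely many relatively
compact components of its complement.

\medskip

\textbf{Lemma 2.} \emph{Let $K=D(C)$ be admissible. Let $T$ be a compactly
supported distribution that annihilates all solutions and is nonnegative on
$M\setminus K$. Then $\mathrm{supp}\,T\subset K$.}

\medskip

\emph{Proof.} Put $A=\mathrm{supp}\,T$, $F=A\cap K$ and $L=J^+(A)\cap J^-(A)$. For
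any test function $f$, the function $(E^+-E^-)f$ is a solution. Hence
$E^+T=E^-T$, and this distribution is supported in the compact set $L$. Since
$T=PE^+T$, we obtain
\begin{equation}\label{3.4}
T(v)=0\qquad\mbox{whenever }Pv=0\mbox{ near }L\,.
\end{equation}

Suppose that $A\not\subset K$. Then the compact set $B=J(A)\cap\Sigma$ meets a
component of $\Sigma\setminus C$. This component is not contained in $B$, so it
contains a point $y\in B$ which is a limit of points of $\Sigma\setminus B$.
Reversing time if necessary, assume that $y\in J^+(A)$.

The closed set $J(F)$ meets $\Sigma$ only in $C$, so it does not contain $y$.
Choose a small $\delta>0$, and then $y'\in\Sigma\setminus B$ close to $y$. The
segment $[0,\delta]\times\{y'\}$ then avoids $J(F)$, starts outside $J(A)$, and
ends in $I^+(A)$. Let $q$ be its first point in $J^+(A)$.

The set $I^+(A)=I^+(L)$ is open, so it does not contain $q$. Also $q\notin L$,
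since otherwise $y'\in J^-(A)$. Finally, $J^-(q)\cap F=\emptyset$. Take
$x\in A\cap J^-(q)$, and let $v$ be given by Lemma 1.

On $M\setminus K$ the distribution $T$ is a nonnegative measure, and $x$ belongs
to its support. The function $v$ vanishes near $A\cap K$, is nonnegative on $A$,
and is positive at $x$. Thus $T(v)>0$, contrary to (\ref{3.4}). $\blacksquare$

\medskip

We now use duality and, in the next section, exhaustion, as in Malgrange's
approximation theory \cite{Ma}. Lemma 2 is what allows this scheme to handle
inequalities.

\medskip

\textbf{Lemma 3.} \emph{Let $K$ be admissible, $h$ continuous, and $\varphi$ a
solution with $\varphi>h$ on $K$. For any compact $K'\supset K$, any $k$ and any
$\varepsilon>0$, there is a solution $\varphi'$ such that}
\begin{equation}\label{3.5}
\varphi'>h\quad\mbox{on }K'\,,\qquad\|\varphi'-\varphi\|_{k,K}<\varepsilon\,.
\end{equation}

\emph{Proof.} The smooth functions satisfying (\ref{3.5}) form an open convex set
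$\mathcal{O}\subset C^\infty(M)$. The compact set $K'\cap\{\varphi\leq h\}$ is
disjoint from $K$. Therefore $\mathcal{O}$ contains a function $f$ equal to
$\varphi$ near $K$.

Suppose that $\mathcal{O}$ contains no solution. By the Hahn--Banach theorem, some
compactly supported distribution $T$ vanishes on all solutions and is strictly
positive on $\mathcal{O}$. If $\zeta\geq0$ is a test function on $M\setminus K$,
then $f+s\zeta\in\mathcal{O}$ for all $s>0$, and so $T(\zeta)\geq0$. By Lemma 2,
$T$ is supported in $K$. This gives $0<T(f)=T(\varphi)=0$, a contradiction.
$\blacksquare$

\vspace{0.5cm}

\textbf{4. Geodesic completeness of the spaces of the massless field.}

\vspace{0.5cm}

To make $G$ complete, we surround each compact set by a thin layer that geodesics
take a long time to cross. The layer must itself be produced by a solution.

\medskip

\textbf{Lemma 4.} \emph{Let $K=D(C)$ be admissible, $F\subset\mathrm{int}\,K$
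compact, and $N\geq3$ an integer. There is a solution $\psi$ such that $\psi=0$ on
$F$, $\psi>0$ on $\partial K$, and}
\begin{equation}\label{4.1}
\psi\geq0\,,\qquad|d\psi|\lesssim\psi^{1-1/N}\qquad\mbox{in }\mathrm{int}\,K\,.
\end{equation}

\emph{Proof.} Let $x\in\partial K$, say with $t(x)\geq0$. The set
$D(\mathrm{int}\,C)$ is open, so it does not contain $x$. Hence there is a point
$y\in J^-(x)\cap\partial C$.

Near $y$, write $C=\{b\leq0\}$ with $db\neq0$. Solve locally, by the method of
characteristics,
$$
\partial_tS=\sqrt{\beta\,\sigma_t^{ij}\,\partial_iS\,\partial_jS}\,,
\qquad S|_{t=0}=b\,.
$$
The function $S$ is constant along its characteristics, which are null curves. It
increases strictly along future timelike curves. Take $q$ on the characteristic
through $y$, with $t(q)<0$. If $q$ is close to $y$, then $J^+(q)\cap\{t\leq0\}$
lies in the domain of $S$. Since $S(q)=0$, we get $b>0$ on $I^+(q)\cap\Sigma$. That
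is, $I^+(q)\cap C=\emptyset$.

An inextendible timelike curve through a point of $K$ meets $\Sigma$ in $C$.
Therefore $q\notin K\cup I^-(K)$. As $J^-(F)\subset I^-(K)$, we also have
$J^+(q)\cap F=\emptyset$. Moreover, $q\in J^-(y)\subset J^-(x)$. The time-reversed
Lemma 1, with $L=K$, gives a function $v_x$. The case $t(x)\leq0$ is symmetric.

Finitely many of the sets $\{v_x>0\}$ cover $\partial K$. The sum of the
corresponding $v_x$ has the stated properties on $K$, and satisfies the equation
near $K$. By (F3), the global solution $\psi$ with the same Cauchy data coincides
with this sum on $K$. $\blacksquare$

\medskip

\textbf{Lemma 5.} \emph{Let $K,F,\psi$ be as in Lemma 4, with $1/N\leq\alpha$, and
let $\varphi$ be smooth and positive on $K$. Let $\mathcal{V}$ be a compact set of
tangent vectors at points of $F$, and let $\ell>0$. If $\Lambda$ is large, every
geodesic of $(\varphi+\Lambda\psi)^{2\alpha}g$ with initial velocity in
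$\mathcal{V}$ exists and stays in $\mathrm{int}\,K$ for the values
$0\leq\tau\leq\ell$ of its affine parameter.}

\medskip

\emph{Proof.} All constants below are independent of $\Lambda\geq1$ and of the
geodesic. Put $\Omega=(\varphi+\Lambda\psi)^\alpha$. In $\mathrm{int}\,K$, by
(\ref{4.1}),
\begin{equation}\label{4.2}
1\lesssim\Omega\lesssim\Lambda^\alpha\,,\qquad
|d\ln\Omega|\lesssim1+\Lambda^{1/N}\,
\frac{(\Lambda\psi)^{1-1/N}}{1+\Lambda\psi}\lesssim\Lambda^\alpha\,.
\end{equation}
For a geodesic $x(\tau)$ of $\Omega^2g$, introduce the momentum $p=\Omega^2\dot x$
and the constant of motion $\kappa=\Omega^2g(\dot x,\dot x)$. In terms of the
connection of $g$,
\begin{equation}\label{4.3}
\nabla_{\dot x}\,p=\kappa\,\nabla\ln\Omega\,,\qquad g(p,p)=\kappa\,\Omega^2\,.
\end{equation}
Since $\psi=0$ on $F$, both $\kappa$ and $|p(0)|$ are bounded. The connection of
$g$ differs from the auxiliary Riemannian one by a tensor that is bounded on $K$.
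So, as long as the geodesic stays in $\mathrm{int}\,K$,
\begin{equation}\label{4.4}
\frac{d|p|}{d\tau}\lesssim|\dot x|\,|p|+\Lambda^\alpha\,.
\end{equation}

The form $dt$ does not vanish on nonzero null vectors. By compactness, there is
$\theta>0$ such that every tangent vector $X$ over $K$ with
$|g(X,X)|\leq\theta|X|^2$ satisfies $|dt(X)|\geq\theta|X|$. By (\ref{4.2}) and
(\ref{4.3}), this applies to $X=p$ whenever $|p|\geq a\Lambda^\alpha$, where $a$ is
a large constant. We also take $a>|p(0)|$.

On an interval where $|p|>a\Lambda^\alpha$, the coordinate $t$ is therefore
monotone, and
$$
\int|\dot x|\,d\tau\leq\theta^{-1}\left(\max_Kt-\min_Kt\right).
$$
Each maximal interval of this kind starts with $|p|=a\Lambda^\alpha$. Applying
Gronwall's inequality to (\ref{4.4}) on it, we find
\begin{equation}\label{4.5}
|p|\lesssim\Lambda^\alpha
\end{equation}
as long as $\tau\leq\ell$ and the geodesic stays in $\mathrm{int}\,K$. The sign of
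$\kappa$ plays no role here. In particular, the velocity is bounded, so the
geodesic continues until $\tau=\ell$ or until it reaches $\partial K$.

Choose $\delta>0$ such that $\psi$ has a positive lower bound on the points of $K$
within distance $\delta$ of $\partial K$. This layer is disjoint from $F$. In it
$\Omega\gtrsim\Lambda^\alpha$, and (\ref{4.5}) gives
$$
|\dot x|=\Omega^{-2}|p|\lesssim\Lambda^{-\alpha}\,.
$$
For large $\Lambda$ the layer cannot be crossed in a parameter interval of length
$\ell$. $\blacksquare$

\medskip

We can now prove that (a) implies (b). Fix an integer $N\geq\max(3,1/\alpha)$, and
exhaust the tangent bundle by compact sets
$\mathcal{V}_1\subset\mathcal{V}_2\subset\dots$\,. We construct admissible sets
$K_n$, solutions $\varphi_n$ with $\varphi_n>h$ on $K_n$, and numbers
$\varepsilon_n>0$. Start from $K_0=\emptyset$, $\varphi_0=0$, $\varepsilon_0=1$.

At step $n$, let $F$ be a compact neighbourhood of $K_{n-1}$ and of the base points
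of $\mathcal{V}_n$. Choose an admissible $K_n$ with $F\subset\mathrm{int}\,K_n$.
Lemma 3 gives a solution $\varphi'$ with $\varphi'>h$ on $K_n$ and
$\|\varphi'-\varphi_{n-1}\|_{n,K_{n-1}}<\varepsilon_{n-1}/2$. Put
$\varphi_n=\varphi'+\Lambda\psi$, with $\psi$ from Lemma 4. Since $\psi=0$ on $F$,
\begin{equation}\label{4.6}
\|\varphi_n-\varphi_{n-1}\|_{n,K_{n-1}}<\varepsilon_{n-1}/2\,.
\end{equation}
By Lemma 5, for large $\Lambda$ the function $f=\varphi_n$ has the following
property.
\begin{itemize}
\item[$(\ast_n)$] $f>h$ on $K_n$, and the geodesics of $f^{2\alpha}g$ with initial
velocity in $\mathcal{V}_n$ exist and stay in $\mathrm{int}\,K_n$ for
$0\leq\tau\leq n$.
\end{itemize}
The set $\mathcal{V}_n$ is compact, and geodesics depend continuously on the
metric in the $C^2$ norm. So there is $\varepsilon_n\in(0,\varepsilon_{n-1}/2]$
such that $(\ast_n)$ holds for every smooth $f$ with
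$\|f-\varphi_n\|_{n+1,K_n}\leq\varepsilon_n$. This completes the step.

By (\ref{4.6}), the sequence $\varphi_n$ converges in $C^\infty(M)$ to a solution
$\varphi$, and
$$
\|\varphi-\varphi_n\|_{n+1,K_n}\leq\sum_{j\geq n}\varepsilon_j/2\leq\varepsilon_n\,.
$$
Thus $\varphi$ satisfies $(\ast_n)$ for all $n$. It follows that $\varphi>h$
everywhere and that all geodesics of $G$ are complete. This proves (b).

\medskip

We note two consequences. First, let $g$ be the Minkowski metric, let $V$ be any
smooth function, and take $h\geq1$. The substitution
\begin{equation}\label{4.7}
\xi^0=\int\limits_0^{x^0}\varphi^{\alpha d}(s,\vec x)\,ds\,,\qquad\xi^i=x^i
\end{equation}
is a diffeomorphism of $\mathbf{R}^d$ onto itself, with Jacobian
$\varphi^{\alpha d}$. In these coordinates $|\det G_{\mu\nu}|=1$. Hence, for $d=4$,
\textbf{the $u^4$ action with any smooth mass term is the massless action in a
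smooth, globally hyperbolic, geodesically complete space with}
$\det G_{\mu\nu}=-1$.

Second, fix the sign of the scalar curvature so that the conformal wave operator
is $\Box+c_dR$, where $c_d=\frac{d-2}{4(d-1)}$. Its transformation law gives
\begin{equation}\label{4.8}
R_G=\varphi^{-2\alpha}\left(R_g-V/c_d\right).
\end{equation}
By the choice of $h$, we can make $|R_G|$ smaller than any given positive
continuous function. For $V=c_dR_g$ it vanishes. So \textbf{every space-time
satisfying (a) is conformal to a geodesically complete one of zero scalar
curvature.} This solves the Lorentzian Yamabe problem for this class of
space-times, with completeness. The corresponding problem for noncompact Riemannian
manifolds can have no complete solution \cite{Jin}.

\vspace{0.5cm}

\textbf{5. Noncompact domains of dependence and unavoidable singularities.}

\vspace{0.5cm}

Clearly (b) implies (c). It remains to show that (c) fails when (a) does.

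For a smooth $b>0$ and $\hat g=b^{2\alpha}g$, equation (\ref{2.3}) gives
$$
P(b\hat\varphi)=b^{2\alpha+1}\left(\Box_{\hat g}+\hat V\right)\hat\varphi\,,
\qquad\hat V=b^{-2\alpha-1}Pb\,.
$$
The map $V\mapsto\hat V$ is a bijection of $C^\infty(M)$, and
$(b\hat\varphi)^{2\alpha}g=\hat\varphi^{2\alpha}\hat g$. So (c) is conformally
invariant, and we may assume that $\beta=1$. Then
$$
\Box=\partial_t^2+H\,\partial_t-\Delta_t\,,\qquad
H=\partial_t\ln\sqrt{\det\sigma_t}\,,
$$
where $\Delta_t$ is the Laplacian of $\sigma_t$.

Let $C$ be compact and $D(C)$ noncompact. By (F1), $t$ is unbounded on $D(C)$, say
from above. From points of $D(C)$ with $t\to+\infty$, draw null geodesics back to
$\Sigma$. They lie in $D(C)$, and a subsequence of their initial points and
directions on $C$ converges. Since $D(C)$ is closed, the limit is a future
inextendible null geodesic $\gamma(t)$, $t\geq0$, contained in $D(C)$. We
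parametrize it by the coordinate $t$.

We take $V=\omega^2(t)$, with $\omega\geq1$ smooth and nondecreasing. We will show
that, if $\omega$ grows fast enough, every positive solution $\varphi$ is very
small along $\gamma$. Below, $c(t)$ and $B_j(t)$ are positive, continuous,
nondecreasing functions that depend neither on $\omega$ nor on $\varphi$. The
constants $c_\varphi$ may depend on both.

Let $O$ be a relatively compact open neighbourhood of $C$ in $\Sigma$. Fix
$\zeta\in C_0^\infty(\Sigma)$ equal to $1$ on $O$. Multiply the Cauchy data of
$\varphi$ by $\zeta$, and call the resulting solution $\tilde\varphi$. It is
supported in $J(\mathrm{supp}\,\zeta)$, and it equals $\varphi$ on the open set
$D(O)\supset\gamma$.

Take finitely many vector fields on $\Sigma$ that span every tangent space. Let
$X^I$ run over their products of length at most $k$, including the empty product,
where $k>2+(d-1)/2$. Put $\varphi_I=X^I\tilde\varphi$ and
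$$
\mathcal{E}(t)=\sum_I\int\limits_\Sigma\left[(\partial_t\varphi_I)^2
+\sigma_t^{ij}\partial_i\varphi_I\,\partial_j\varphi_I
+\omega^2\varphi_I^2\right]d\,\mathrm{vol}_{\sigma_t}\,.
$$
The operators $X^I$ commute with $\partial_t$ and with $\omega(t)$. Hence
$$
P\varphi_I=[H\partial_t-\Delta_t,\,X^I]\,\tilde\varphi\,.
$$
The right-hand side contains spatial derivatives of $\tilde\varphi$ of order at most
$k+1$, and of $\partial_t\tilde\varphi$ of order at most $k-1$. Its coefficients do
not depend on $\omega$. Differentiating $\mathcal{E}$ and integrating by parts, we
get
$$
\mathcal{E}'\leq\left(c(t)+2\omega'/\omega\right)\mathcal{E}\,,\qquad t\geq0\,.
$$
Thus $\mathcal{E}/\omega^2\leq c_\varphi\exp\int_0^tc$. The left-hand side
controls the squared Sobolev norm of order $k$ of $\tilde\varphi(t,\cdot)$. By the
embedding theorem,
\begin{equation}\label{5.1}
|\tilde\varphi|+|\Delta_t\tilde\varphi|\leq c_\varphi B_0(t)\,.
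\end{equation}

Put $\rho=\exp\left(\frac12\int_0^tH\,dt\right)$ and $Y=\rho\,\tilde\varphi$. At a
fixed point of $\Sigma$, the field equation becomes
\begin{equation}\label{5.2}
\partial_t^2Y+\omega^2Y=\rho\,\Delta_t\tilde\varphi
+(\partial_t^2\rho)\,\tilde\varphi\leq c_\varphi B_1(t)\,.
\end{equation}
Since $D(O)$ is open, there is a nonincreasing function $\delta(t)\in(0,1]$,
independent of $\omega$, such that the $t$-line issuing from $\gamma(t)$ remains in
$D(O)$ for the time $\delta(t)$. We require that $\omega(t)\geq\pi/\delta(t)$.

Fix $t_0\geq0$ and put $\omega_0=\omega(t_0)$. On the $t$-line through
$\gamma(t_0)$, for $t_0\leq t\leq t_0+\pi/\omega_0$, we have $Y>0$ and
$\omega\geq\omega_0$. Therefore
$$
\partial_t^2Y+\omega_0^2Y\leq c_\varphi B_1(t_0+1)\,.
$$
Multiplying by $\sin\omega_0(t-t_0)$ and integrating over this half-period, we
obtain
$$
\omega_0\left[Y(t_0)+Y(t_0+\pi/\omega_0)\right]
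\leq\frac{2c_\varphi B_1(t_0+1)}{\omega_0}\,.
$$
Both terms on the left are positive. Consequently,
\begin{equation}\label{5.3}
\varphi(\gamma(t))\leq c_\varphi\,\frac{B_2(t)}{\omega^2(t)}\,,\qquad t\geq0\,.
\end{equation}

Let $s(t)$ be an increasing affine parameter of $\gamma$ for $g$. An affine
parameter for $G$ is $\int\varphi^{2\alpha}ds$. Since $B_2$ does not depend on
$\omega$, we can choose $\omega$ to grow so fast that also
$$
\int\limits_0^\infty\left(\frac{B_2(t)}{\omega^2(t)}\right)^{2\alpha}s'(t)\,dt
<\infty\,.
$$
For this $V$, every positive solution, if there is one, makes $\gamma$ an
incomplete null geodesic of $G$. So (c) fails, and the theorem is proved.

\vspace{0.5cm}

\textbf{6. Discussion.}

\vspace{0.5cm}

The collapse found in \cite{BSh} comes from the choice of the function $\varphi$.
It can be avoided for every smooth mass term exactly when the background satisfies
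(a). When (a) fails, some mass terms admit no complete massless description,
although particular ones may still do so.

Our factor $\varphi$ is smooth and positive. Multiplication by it is therefore an
automorphism of the spaces of test functions and of distributions. By (\ref{2.3}),
the Green operators of $\Box_G$ are
$$
E_G^\pm f=\varphi^{-1}E^\pm\left(\varphi^{2\alpha+1}f\right).
$$
Hence the usual conformal correspondence of free quantum fields (compare
\cite{MMS,Pi}), $\hat w(f)=\hat u(\varphi^{2\alpha+1}f)$, preserves the field
equation and the commutator on the whole of $M$. On the other hand, (\ref{2.5})
shows that for a constant mass in Minkowski space no positive factor is tempered.

For the interacting field, our result is an identity of actions. We make no claim
about the renormalized functional integrals, where the Weyl anomaly has to be taken
into account. The construction also gives no bound on the full Riemann tensor of
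$G$, and we do not know whether such a bound can be added to (b).

\end{document}
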